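\documentclass[11pt]{article}

\usepackage{amsmath,amssymb,amsthm}

\title{Picard Groupoids of Star Products and\\ Morita Equivalence of the Underlying Rings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\im}{\mathrm i}
\newcommand{\cO}{\mathcal O}
\newcommand{\cK}{\mathcal K}
\newcommand{\Lie}{\mathcal L}
\newcommand{\ft}{\mathfrak t}
\newcommand{\fd}{\mathfrak d}
\newcommand{\fT}{\mathfrak T}
\newcommand{\fD}{\mathfrak D}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fr}{\mathfrak r}
\newcommand{\fX}{\mathfrak X}
\newcommand{\id}{\mathrm{id}}
\newcommand{\gr}{\operatorname{gr}}
\newcommand{\inn}{\operatorname{in}}
\newcommand{\Pic}{\mathrm{Pic}}
\newcommand{\Iso}{\mathrm{Iso}}
\newcommand{\Inn}{\mathrm{Inn}}
\newcommand{\Ad}{\mathrm{Ad}}
\newcommand{\Del}{\mathsf{Del}}
\newcommand{\Tw}{\mathsf{Tw}}
\newcommand{\sP}{\mathsf P}
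\newcommand{\sQ}{\mathsf Q}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{example}[lemma]{Example}

\numberwithin{equation}{section}

\begin{document}
\maketitle

\begin{abstract}
We determine all Morita equivalence bimodules between star products on arbitrary
Poisson manifolds, together with their tensor products. Kontsevich's quantization
lifts to an equivalence between the Picard groupoid of star products and a groupoid
built from line bundles with connection and isomorphisms of formal Poisson
structures. This holds for algebras over $\C[[\lambda]]$ and also for abstract rings,
with no linearity or continuity assumed. We obtain the Picard group and the outer
automorphism group of every star product, and we classify star product algebras, as
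rings, up to isomorphism, Morita equivalence and derived equivalence. We also find
the stabilizers of the action of $\Pic(M)$ on equivalence classes of star products.
\end{abstract}

\section{Introduction}

Morita equivalences between rings can be composed and inverted, so they form a
groupoid, the \emph{Picard groupoid}. Its orbits record which rings have equivalent
module categories. Its isotropy groups, the Picard groups, record in how many ways.
We compute this groupoid for the algebras of formal deformation quantization
\cite{BFFLS}, that is, for star products $\star$ on $C^\infty(M)[[\lambda]]$. By
Kontsevich's theorem \cite{Kon}, $\star$ is determined up to equivalence by the class
of a formal Poisson structure $\pi=\lambda\pi_1+\lambda^2\pi_2+\cdots$, and the answer
will be given in terms of $\pi$.

Bursztyn \cite{Bu} constructed an action $\Phi$ of $\Pic(M)\cong H^2(M,\Z)$ on
equivalence classes of star products. He proved that its orbits are, up to
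diffeomorphisms, the Morita classes over $\C[[\lambda]]$, and computed its
semiclassical limit. The action was found to all orders by Bursztyn and Waldmann
\cite{BW02} on symplectic manifolds, and by Bursztyn, Dolgushev and Waldmann
\cite[Thm.~3.11]{BDW} in general, following ideas of \cite{JSW}: a line bundle with
curvature $F$ acts by the gauge transformation $\pi\mapsto\pi^F$ of \cite{SW}. A
parallel classification of formal Poisson structures is given in \cite{BOW}. These
results describe orbits, and they assume linearity over $\C[[\lambda]]$. On Picard
groups, the closest work is \cite{BW04}. It describes the kernel of the classical
limit map as a set, under additional conditions on the star product, and the image of
that map in the symplectic case. See \cite{Wa10} for a survey.

Let $k$ be either $\C[[\lambda]]$ or $\Z$. Let $\star$ and $\star'$ be star products on
connected manifolds $M$ and $M'$ of positive dimension, with Kontsevich classes $[\pi]$
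and $[\pi']$. Write $\Pic_k(\star,\star')$ for the set of isomorphism classes of
equivalence bimodules between them, as $k$-algebras. Our main result,
Theorem~\ref{main}, gives a bijection
\begin{equation}\label{introeq}
\Pic_k(\star,\star')\;\cong\;\coprod_{L\in\Pic(M)}
\Iso_k(\pi^{F_L},\pi')\big/\Inn(\pi^{F_L}).
\end{equation}
Here $F_L$ is the curvature of any chosen connection on $L$, $\Iso_k$ denotes
isomorphisms of Poisson $k$-algebras, and $\Inn$ consists of the automorphisms
$\exp(u^{-1}\{u,\cdot\})$ with $u$ invertible. The right-hand sides are the sets of
arrows of a groupoid defined purely in Poisson geometry, and the bijection turns its
composition into the tensor product of bimodules. No condition is imposed on $\pi$ or
$\star$.

For $k=\C[[\lambda]]$, the theorem of \cite{BDW} says for which $L$ a bimodule exists,
whereas (\ref{introeq}) lists all the bimodules and computes the Picard group as a
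group. Our proof does not use that theorem. For $k=\Z$ we are comparing abstract
rings, and then the orbits themselves are larger, because $\lambda$ may be multiplied
by an invertible Casimir function. (Changes of parameter on symplectic manifolds,
where Casimirs are constant, were studied in \cite{GR}.) We find that two star product
algebras are isomorphic as rings exactly when their Poisson rings are, and that the
outer automorphism groups agree. They are Morita equivalent, or derived equivalent,
exactly when their Poisson rings become isomorphic after a gauge transformation by the
curvature of a line bundle. Finally, the faithfulness criterion of \cite{Bu} for
symplectic manifolds extends to a formula for every stabilizer of $\Phi$.

The proof takes place in the jet resolutions used to globalize the formality theorem
\cite{Kon,Do}. There a curvature form is a central element, and the formality morphism
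commutes strictly with translation by it. This observation, the interpretation of
Maurer--Cartan elements as Dirac structures, and the comparison of two pull-backs near
the diagonal come from \v Severa's quantization of twisted Poisson structures
\cite{Se}, which builds on \cite{Kon01}. Related results for gerbes and stacks are in
\cite{BGNT,Ye15}. Our bimodules are constructed in the manner of Fedosov, as in
\cite{Wa02}, and our classical groupoid is a formal, prequantized relative of the
group of gauge transformations studied in \cite{BF}. To handle abstract rings we treat
$\log\lambda$ as one more coordinate. This amounts to formality for a Lie algebroid,
as in \cite{Ca,CV}.

Section~\ref{prelim} fixes the setting and collects what we need about bimodules, jets
and formality. Section~\ref{classical} defines the classical groupoid.
Section~\ref{twisted} realizes the classical and quantum groupoids inside the jet
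resolutions, and Section~\ref{results} contains the main theorem and its consequences.
Two auxiliary facts about rings are proved in Appendix~\ref{app}.

\section{Preliminaries}\label{prelim}

\subsection{Star products and Poisson structures over $k$}

Manifolds are connected and of positive dimension, functions are complex-valued, and
differential operators have locally finite order. Put $\cO=C^\infty(M)[[\lambda]]$,
with commutative product $m$. All our spaces are complete for the filtration by powers
of $\lambda$, and $\gr$ denotes the associated graded space. A \emph{contraction} is a
map that takes congruences modulo $\lambda^n$ to congruences modulo $\lambda^{n+1}$.
The identity plus a contraction is bijective.

Throughout, $k$ is $\C[[\lambda]]$ or $\Z$. Ring homomorphisms are $k$-linear, and $k$
acts in the same way on both sides of a bimodule. The two cases are treated together
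by setting
\[
\Theta=\begin{cases}
\fX(M)[[\lambda]] & \text{if } k=\C[[\lambda]],\\
\fX(M)[[\lambda]]\oplus\cO\,\lambda\partial_\lambda & \text{if } k=\Z.
\end{cases}
\]
This is a Lie algebra of derivations of $\cO$ that preserve the filtration. In a chart
it has a commuting basis $\partial_i=\partial/\partial x^i$, supplemented for $k=\Z$ by
$\partial_0=\lambda\partial_\lambda$. The dual basis is denoted by $\theta^i$. The
algebra of forms $\Omega=\bigwedge_{\cO}\Theta^*$ has the usual Cartan calculus.
Repeated indices are summed.

Let $\ft=\bigwedge_\cO\Theta$. Let $\fd$ consist of the series in $\lambda$ of
polydifferential operators in the $\partial_i$ that vanish when an argument is $1$. An
element of $\fd$ is determined by its action on $C^\infty(M)[\lambda]$, since
$\partial_0$ has infinitely many eigenvalues there. An element with $p$ arguments has
\emph{arity} $p$ and degree $p-1$. We give $\fd$ the Gerstenhaber bracket, with
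$[P,f]=P(f,\cdot)-P(\cdot,f)$ for $P$ of arity two, and the differential $[m,\cdot]$.

The Hochschild--Kostant--Rosenberg (HKR) map $\ft\to\fd$ sends a bivector $\pi$ to
$\frac12\pi(df,dg)$. It is a quasi-isomorphism on $\gr$. Indeed, in a chart the
differential does not act on coefficients, so the usual computation applies, and the
sheaves involved are fine. The bracket induced on $\ft$ is the Schouten bracket.

\begin{definition}
A \emph{formal Poisson structure over $k$} is a Maurer--Cartan element $\pi$ of
$\lambda\ft$. A \emph{star product over $k$} is an associative product
$\star\in m+\lambda\fd^1$. Those over $\C[[\lambda]]$ are called \emph{ordinary}.
\end{definition}

Ordinary structures are also structures over $\Z$. The remaining structures over $\Z$,
for which $\lambda$ need not be central, arise when ordinary ones are transported by
ring isomorphisms. We write $\{f,g\}=\pi(df,dg)$ and $\pi^\sharp\xi=\pi(\xi,\cdot)$.

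A \emph{line bundle} $L$ is an invertible $\cO$-module. Since idempotents lift,
reduction modulo $\lambda$ identifies their isomorphism classes with $\Pic(M)$. A
\emph{connection} $\nabla:L\to\Omega^1\otimes L$ has a closed curvature
$F=\nabla^2\in\Omega^2$. A connection on a complex line bundle in the usual sense
extends to one of these, with the same curvature, by letting $\partial_0$ act as
$\lambda\partial_\lambda$.

\subsection{Isomorphisms and equivalence bimodules}

Let $A=(\cO,\star)$. It is complete, and $C^\infty(M)$ has zero Jacobson radical, so
the radical of $A$ is $\fr=\lambda\cO$. Moreover $\fr^n=\lambda^n\cO$. Hence the
filtration, and the graded ring $\gr A=C^\infty(M)[\lambda]$, depend only on the ring
structure of $A$.

We call a graded isomorphism $\gamma:C^\infty(M)[\lambda]\to C^\infty(M')[\lambda]$
\emph{elementary}, requiring it to be $\C[\lambda]$-linear when $k=\C[[\lambda]]$. In
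that case it is given by a diffeomorphism. For $k=\Z$, Lemma~\ref{auto} shows that it
is composed of a diffeomorphism, possibly complex conjugation, and a substitution
$\lambda\mapsto u\lambda$ with $u$ a nowhere vanishing function. In both cases $\gamma$
extends to $\cO$ and transports $\Theta$, $\ft$ and $\fd$. We write $\gamma_*$ for
transport of structure.

\begin{lemma}\label{diff}
An isomorphism $T:(\cO,\star)\to(\cO,\star')$ with $\gr T=\id$ equals $e^P$ for some
$P\in\lambda\fd^0$. Every isomorphism of commutative rings
$\varphi:C^\infty(M)[[\lambda]]\to C^\infty(M')[[\lambda]]$ equals $\gamma e^X$, with
$\gamma=\gr\varphi$ elementary and $X\in\lambda\Theta$.
\end{lemma}

\begin{proof}
Suppose that $T-\id$ raises the filtration by $n\ge1$, and let $T_n$ be the induced
additive map of degree $n$ on $C^\infty(M)[\lambda]$. Then
$\star-\star'\in\lambda^n\fd^1$, and its leading term is the Hochschild coboundary of
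$T_n$. This is a symmetric cocycle in $\fd$. By HKR it is the coboundary of some
$P_n\in\fd^0$ of degree $n$ in $\lambda$. So $T_n-P_n$ is a derivation of degree $n$.
By Lemma~\ref{auto} it equals $\lambda^n(Y+h\lambda\partial_\lambda)$ for a vector field
$Y$ and a function $h$, with $h=0$ if $k=\C[[\lambda]]$. Thus $T_n\in\lambda^n\fd^0$.
Replace $T$ by $e^{-T_n}T$, transport $\star'$ accordingly, and repeat. The resulting
infinite product converges in $\exp(\lambda\fd^0)$.

For the second claim, write $\gamma^{-1}\varphi=e^P$. The logarithm $P$ of an
automorphism is a derivation, so $P\in\lambda\Theta$.
\end{proof}

For $A=(\cO,\star)$ and $A'=(\cO',\star')$, let $\Pic_k(\star,\star')$ be the set of
isomorphism classes of invertible $(A',A)$-bimodules. These are the arrows
$\star\to\star'$ of the Picard groupoid. When $M=M'$, a \emph{quantized line bundle} is
a complete filtered $(A',A)$-bimodule $E$ such that $\gr E\cong\gr L$ for a line bundle
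$L$, both actions becoming the usual multiplication.

\begin{lemma}\label{bimod}
\emph{(a)} A quantized line bundle $E$ is finitely generated and projective as a right
module, with filtration $E\fr^n$. It is free of rank one if and only if $L$ is trivial.
The tensor product of quantized line bundles is one, and
$\gr(E'\otimes_{A'}E)=\gr E'\otimes_{\gr A'}\gr E$.

\emph{(b)} For every $E\in\Pic_k(\star,\star')$ there is a unique elementary $\gamma$
that makes $E$ a quantized line bundle between $\star$ and $\gamma_*^{-1}\star'$. It
depends multiplicatively on $E$.
\end{lemma}

\begin{proof}
(a) Lift an idempotent defining $L/\lambda L$ to an idempotent $P\in M_N(A)$. By
projectivity there is a map $PA^N\to E$ inducing an isomorphism in degree zero of
$\gr$. It is then an isomorphism on $\gr$, hence an isomorphism. The same description
of $E'$ gives $E'\otimes_{A'}E=P'E^{N'}$, and the rest follows.

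(b) The Morita correspondence of ideals matches the Jacobson radicals
\cite[\S18]{Lam}, so $\fr'E=E\fr$. Filter $E$ by $E\fr^n$. Since invertible bimodules
are finitely generated and projective, $\gr$ commutes with their tensor products. Thus
$\gr E=(E/E\fr)[\lambda]$ is a graded invertible bimodule between commutative rings.
Therefore $E/E\fr$ is an invertible module, and there is a unique graded isomorphism
$\gamma$ with $ea=\gamma(a)e$ on $\gr E$.
\end{proof}

We call $\gamma$ and $L\in\Pic(M)$ the \emph{elementary part} and the \emph{line bundle}
of $E$. Let $\sQ(M)$ be the groupoid of star products on $M$ and arrows with
$\gamma=\id$. For $k=\C[[\lambda]]$, the action of \cite{Bu} is characterized as
follows: $\Phi_L[\star]=[\star']$ if and only if $\sQ(M)$ has an arrow $\star\to\star'$
with line bundle $L$.

\subsection{Jets}

Let $J$ be the jet algebra of the Lie algebroid $\Theta$, that is, the $\cO$-linear
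dual of its sheaf of differential operators (see \cite{CV}). It is an $\cO$-algebra
with an augmentation $\sigma:J\to\cO$, a flat connection $D$, and a second homomorphism
$j:\cO\to J$. In a chart, with one variable $y^i$ for each $\partial_i$,
\[
J=\cO[[y]],\qquad \sigma(f)=f|_{y=0},\qquad
D=\theta^i\Big(\partial_i-\frac{\partial}{\partial y^i}\Big),\qquad
j(f)=e^{y^i\partial_i}f .
\]
Thus $j(x^i)=x^i+y^i$ and, for $k=\Z$, $j(\lambda)=\lambda e^{y^0}$. As $J$ has no
$\lambda$-torsion, it follows that an $\cO$-linear differential operator on $J$ is
determined by its values on $j(\cO)$.

Let $\fT$ and $\fD$ be the spaces of forms with values in the $\cO$-linear polyvector
fields on $J$ and in the series in $\lambda$ of normalized $\cO$-linear
polydifferential operators on $J$. They are dg Lie algebras, with differentials $D$ and
$D+[m,\cdot]$. Both contain $\Omega$ as a \emph{central} subalgebra of arity zero.
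Applying $j$ to coefficients and replacing $\partial_i$ by $\partial/\partial y^i$ gives
morphisms $j:\ft\to\fT$ and $j:\fd\to\fD$. All of this is natural under elementary
isomorphisms.

\begin{lemma}\label{fedosov}
\emph{(a)} Let $L$ be a line bundle and $\widetilde D$ a flat connection on
$L\otimes_\cO J$. Assume that locally $\widetilde D-D$ is, modulo $\lambda$,
multiplication by an element of $\Omega^1\otimes J$. Then
$\sigma:\ker\widetilde D\to L$ is an isomorphism of filtered spaces.

\emph{(b)} The maps $j:\ft\to\fT$ and $j:\fd\to\fD$, and their parts of arity zero, are
quasi-isomorphisms on $\gr$.
\end{lemma}

\begin{proof}
Extend $\sigma$ by zero to forms of positive degree. Filter
$\gr(\Omega\otimes L\otimes J)$ by the sum of the form degree and the degree in $y$. On
the quotients, $\widetilde D$ becomes the Koszul differential
$-\theta^i\partial/\partial y^i$, for which $\sigma$ is a quasi-isomorphism. Both
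filtrations are complete, so $\sigma$ is a quasi-isomorphism on $\gr$ and on each term
of the $\lambda$-adic filtration. This proves (a), and also (b) in arity zero, because
$\sigma j=\id$. In a chart $D$ acts only on the coefficients of a polyvector or
operator, so $j$ is a quasi-isomorphism for $D$ in every arity. The same holds globally
because the sheaves are fine. As the form degree is bounded, (b) follows.
\end{proof}

\subsection{Maurer--Cartan elements and formality}

Let $\fg$ be one of $\ft,\fd,\fT,\fD$. Let $\fg_+\supset\lambda\fg$ be the dg Lie
subalgebra of elements whose components of positive arity are divisible by $\lambda$.
It is needed because curvature forms are of order $\lambda^0$. The Lie algebra
$\fg_+^0$ is pronilpotent. The group $G=\exp\fg^0_+$ acts on Maurer--Cartan elements
$\alpha$ of $\fg_+$, with infinitesimal action $\dot\alpha=-d_\alpha x$, where
$d_\alpha$ is the differential plus $[\alpha,\cdot]$.

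For $\fT$ or $\fD$, we view $\alpha$ as a triple $(\Pi,D_\alpha,R)$ or $(*,D_\alpha,R)$.
Its components of arity two, one and zero are, respectively, $\Pi$ or $*-m$, then
$D_\alpha-D$, and $-R\in\Omega^2\otimes J$. Here $\Pi$ is a Poisson structure and $*$ an
associative product on $J$, and $D_\alpha$ is a connection preserving it. Write
$\{\cdot,\cdot\}$ for the Poisson bracket or the commutator. Each element of $G$ is
uniquely $Te^b$, where $T\equiv\id$ modulo $\lambda$ is an operator on $J$ and
$b\in\Omega^1\otimes J$. We have $Te^bT^{-1}=e^{Tb}$. The operator $T$ acts by
transport, while $e^b$ fixes $\Pi$ or $*$ and acts by
\begin{equation}\label{eb}
(D_\alpha,R)\longmapsto
\big(D_\alpha+\{b,\cdot\},\;R+D_\alpha b+\tfrac12\{b,b\}\big).
\end{equation}
For $f\in J$ we have $d_\alpha f=\{f,\cdot\}+D_\alpha f$. We write $j\pi$ and $j\star$
for the Maurer--Cartan elements $(j\pi,D,0)$ and $(j\star,D,0)$.

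In all four cases $\fg^{-1}$ is a pronilpotent Lie algebra for the bracket
$\{f,h\}=[d_\alpha f,h]$, and $d_\alpha:\fg^{-1}\to\fg^0_+$ is a homomorphism. So
$N_\alpha=\exp(d_\alpha\fg^{-1})$ is a group fixing $\alpha$, and
$gN_\alpha g^{-1}=N_{g\alpha}$. The \emph{reduced Deligne groupoid} $\Del(\fg)$
(cf.~\cite{Ye12}) has the Maurer--Cartan elements of $\fg_+$ as objects. Its arrows
$\alpha\to\alpha'$ are the cosets $gN_\alpha$ with $g\alpha=\alpha'$.

An element $e^x$ fixes $\alpha$ if and only if $d_\alpha x=0$. In that case the
Baker--Campbell--Hausdorff formula gives
$e^xe^{d_\alpha f}=\exp\big(x+d_\alpha(f+c(f))\big)$, with $c$ a contraction of
$\fg^{-1}$. Hence $\exp$ induces a bijection
\begin{equation}\label{aut}
H^0(\fg_+,d_\alpha)\longrightarrow \Del(\fg)(\alpha,\alpha).
\end{equation}

Let $\Sigma$ be $[0,1]$ or $[0,1]^2$, and let $\fg_+(\Sigma)$ consist of the smooth forms
on $\Sigma$ with values in $\fg_+$. A Maurer--Cartan element $\alpha_t-dt\,x_t$ over
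$[0,1]$ satisfies $\dot\alpha_t=-d_{\alpha_t}x_t$. Its \emph{holonomy} is the arrow
$g_1:\alpha_0\to\alpha_1$, where $\dot g_tg_t^{-1}=x_t$ and $g_0=1$.

\begin{lemma}\label{stokes}
For a Maurer--Cartan element over the square, the holonomy around the boundary is an
identity arrow of $\Del(\fg)$.
\end{lemma}

\begin{proof}
Write it as $\alpha-dt\,x-du\,z+dt\,du\,f$, with $f$ valued in $\fg^{-1}$. After a gauge
transformation by a smooth map from the square to $G$, we may assume that $x=0$ and
that $z=0$ for $t=0$. The Maurer--Cartan equation then says that $\alpha$ is constant and
$\partial_tz=\pm d_\alpha f$. So three sides have trivial holonomy, and on the side $t=1$
we have $z=d_\alpha h_u$ with $h_u=\pm\int_0^1f\,dt$. The holonomy there is the image of
the time-ordered exponential of $h_u$ in $\exp\fg^{-1}$, and lies in $N_\alpha$.
\end{proof}

We use Kontsevich's local theorem \cite[\S\S6--7]{Kon} (for the signs see \cite{AMM}).
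It provides an $L_\infty$-morphism $(\cK_n)_{n\ge1}$ from polyvector fields to
normalized polydifferential operators on $\C[[w^1,\dots,w^r]]$. This is a sum over
graphs, with real weights independent of $r$. It is $GL_r$-equivariant, and $\cK_1$ is
the HKR map. For $n\ge2$, $\cK_n$ vanishes
\begin{itemize}
\item[(K1)] if all arguments are vector fields, or one is a linear vector field;
\item[(K2)] if one argument is a constant function or a constant vector field.
\end{itemize}
In (K2) the corresponding vertex meets at most one edge. The other edges then give a
form whose degree exceeds the dimension of the configuration space without that vertex,
so the weight is zero.

A \emph{splitting} is an $\cO$-linear section $s$ of
$\ker\sigma\to\ker\sigma/(\ker\sigma)^2=\Omega^1$. Splittings form a nonempty affine
space. We allow $s$ to depend smoothly on a point of $\Sigma$. Applying $s$ to a local
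basis of $\Omega^1$ identifies $J$ with $\cO[[w]]$, and $D+d_\Sigma$ with
$d+d_\Sigma+\mu$. Here $d+d_\Sigma$ acts on coefficients, and $\mu$ is a Maurer--Cartan
one-form with values in vector fields in $w$. As in \cite{Kon,Do}, set
\[
K_{s,n}(v_1,\dots,v_n)=\sum_{l\ge0}\frac1{l!}\,
\cK_{l+n}(\mu,\dots,\mu,v_1,\dots,v_n),
\]
a finite sum. By (K1), $\cK$ maps the Maurer--Cartan element $\mu$ to itself. A change
of basis transforms $w$ linearly and adds a linear term to $\mu$. So these maps glue to
an $L_\infty$-morphism $\fT(\Sigma)\to\fD(\Sigma)$, multilinear over forms. It commutes
with pull-back in $\Sigma$. It is natural under elementary isomorphisms, which act on
$s$ as well; this includes conjugation, since the weights are real.

The arity of $\cK_{l+n}$ on $l$ vector fields and $n\ge1$ functions is $2-2n-l$. So on
arguments of arity zero, $K_{s,1}$ is the identity and the other $K_{s,n}$ vanish. For a
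Maurer--Cartan element $\alpha$ of $\fT_+(\Sigma)$, the series
$K_s(\alpha)=\sum_n\frac1{n!}K_{s,n}(\alpha,\dots,\alpha)$ converges, because the
$\lambda^0$-term of $\alpha$ has positive form degree. Its sum is a Maurer--Cartan
element of $\fD_+(\Sigma)$. By (K2),
\begin{equation}\label{central}
K_s(\alpha+c)=K_s(\alpha)+c
\end{equation}
for every closed scalar two-form $c$ on $M\times\Sigma$.

For closed $F\in\Omega^2$ put $\alpha^F=\alpha-F$. This replaces $R$ by $R+F$, commutes
with $G$, and does not change $N_\alpha$. For $a\in\Omega^1$ the element $e^a$ is central
in $G$, and $e^a\alpha=\alpha^{da}$.

\begin{proposition}\label{formality}
\emph{(a)} The maps $j$ and $K_s$ induce equivalences
\[
\Del(\ft)\xrightarrow{\ j\ }\Del(\fT)\xrightarrow{K_s}\Del(\fD)
\xleftarrow{\ j\ }\Del(\fd).
\]

\emph{(b)} There are natural isomorphisms $\eta_{s's}:K_s\to K_{s'}$ with
$\eta_{s''s'}\eta_{s's}=\eta_{s''s}$, compatible with elementary isomorphisms.

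\emph{(c)} We have $K_s(\alpha^F)=K_s(\alpha)^F$ and $K_s(e^a)=e^a$. The cosets
$\eta_{s's}(\alpha)$ and $K_s(g:\alpha\to g\alpha)$ do not change when $\alpha$ is
replaced by $\alpha^F$.
\end{proposition}

\begin{proof}
Given $\alpha$ and $g\in G$, choose a smooth path $g_t$ from $1$ to $g$. Define $K_s(g)$
as the holonomy of $K_s(g_t\alpha-dt\,\dot g_tg_t^{-1})$. Any two such paths are
homotopic, by linear interpolation of logarithms. So $K_s(g)$ is well defined by
Lemma~\ref{stokes}, and concatenation of paths shows that it respects composition. If
$d_\alpha x=0$, the path $e^{tx}$ gives
\begin{equation}\label{tangent}
K_s(e^x)=\exp(K_s^\alpha x),\qquad
K_s^\alpha=\sum_{l\ge0}\frac1{l!}K_{s,l+1}(\alpha,\dots,\alpha,\cdot).
\end{equation}
As $K_s^\alpha$ is a chain map for the twisted differentials, $N_\alpha$ is sent into
$N_{K_s\alpha}$. Thus $K_s$ is a functor.

Next we check that the isomorphism classes of $\Del(\fg)$ are the gauge classes of
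Maurer--Cartan elements of $\lambda\fg$. This is clear for $\ft$ and $\fd$. For $\fT$ and
$\fD$ we work modulo $\lambda$ and use Lemma~\ref{fedosov}(b) in arity zero. Since
$DR\equiv0$, there is $b$ with $R\equiv-Db$, and then $e^b\alpha\in\lambda\fg$. If $Te^b$
relates two elements of $\lambda\fg$, then $Db\equiv0$, so $b\equiv Df$, and
$Te^be^{-d_\alpha f}$ lies in $\exp(\lambda\fg^0)$.

By \cite[Thm.~1.1]{DR}, a filtered $L_\infty$-morphism between dg Lie algebras with
complete filtrations starting in degree one is bijective on gauge classes, provided its
linear term is a quasi-isomorphism on every term of the filtration. By completeness it
suffices to check this on $\gr$. For $j$ this is Lemma~\ref{fedosov}. For $K_{s,1}$ it
follows from HKR, on filtering by form degree. So all three functors are bijective on
isomorphism classes.

For $\alpha\in\lambda\fg$, twisting by $\alpha$ has no effect on the quotients of the
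filtration $\fg_+\supset\lambda\fg\supset\lambda^2\fg\supset\cdots$. The first quotient
has arity zero. Hence $j$ and $K^\alpha_s$ are quasi-isomorphisms on
$(\fg_+,d_\alpha)$. By (\ref{aut}) and (\ref{tangent}) the functors are bijective on
automorphism groups. This proves (a).

Let $\eta_{s's}(\alpha)$ be the holonomy of the image of the constant element $\alpha$
under the morphism attached to the family $(1-t)s+ts'$. Naturality is
Lemma~\ref{stokes} for a square on which the splitting varies in one direction and
$\alpha$ in the other. The cocycle identity is the same lemma for the family
$(1-t)s+t((1-u)s'+us'')$. This proves (b). Finally, (c) follows from (\ref{central}),
with $c=-F$ and $c=-t\,da-dt\,a$.
\end{proof}

\section{Line bundles acting on formal Poisson structures}\label{classical}

Isomorphism classes $\ell=(L,\nabla)$ of line bundles with connection form an abelian
group. For $a\in\Omega^1$ let $[a]$ be the class of $(\cO,d+a)$. It is trivial if and
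only if $a=du/u$ for some invertible $u\in\cO$.

A \emph{transformation} from $M$ to $M'$ is a pair, written $\varphi\ell$, consisting of
such a class on $M$ and an isomorphism of commutative rings $\varphi:\cO\to\cO'$. By
Lemma~\ref{diff}, $\varphi$ transports forms, polyvectors and connections, with $e^X$
acting on tensors as $e^{\Lie_X}$. Transformations are composed by the rule
\begin{equation}\label{compose}
(\varphi'\ell')(\varphi\ell)=(\varphi'\varphi)\,(\varphi_*^{-1}\ell'\otimes\ell).
\end{equation}
They act on $\Theta\oplus\Omega^1$: the map $\varphi$ acts by transport, and $\ell$, of
curvature $F$, acts by $(X,\xi)\mapsto(X,\xi+\iota_XF)$. This action preserves the
Dorfman bracket
\[
[(X,\xi),(Y,\zeta)]=([X,Y],\,\Lie_X\zeta-\iota_Yd\xi).
\]
A bivector $\pi$ is Poisson if and only if $\Gamma_\pi=\{(\pi^\sharp\xi,\xi)\}$ is closed
under this bracket. So transformations act on formal Poisson structures, and
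$\ell\pi=\pi^F$ is the gauge transform of \cite{SW}:
\[
(\pi^F)^\sharp=\pi^\sharp(1+F^\flat\pi^\sharp)^{-1},\qquad F^\flat X=\iota_XF .
\]

For $X\in\lambda\Theta$ and $\xi\in\Omega^1$ define a transformation
\begin{equation}\label{inner}
\inn(X,\xi)=e^X[a],\qquad a=-\int_0^1e^{-t\Lie_X}\xi\,dt .
\end{equation}
It is the image of $\exp(X,-\xi)$, the exponential being taken in the pronilpotent Lie
algebra $\lambda\Theta\ltimes(\Omega^1/d\cO)$.

\begin{lemma}\label{innerlemma}
\emph{(a)} For every transformation $x$ we have
$x\inn(X,\xi)\,x^{-1}=\inn(x(X,\xi))$.

\emph{(b)} The set $I_\pi=\inn(\Gamma_\pi)$ is a group fixing $\pi$, and
$xI_\pi x^{-1}=I_{x\pi}$.
\end{lemma}

\begin{proof}
Part (a) is clear for $x=\varphi$. Let $x=\ell=(L,\nabla)$. The map $e^{t\nabla_X}$ of
$L$ is semilinear over $e^{tX}$. On $L$-valued forms,
$[[\iota_X,\nabla],\nabla]=\iota_XF$. So this map carries $\nabla$ to
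$\nabla+\int_0^te^{\tau\Lie_X}\iota_XF\,d\tau$. Taking $t=-1$ gives
\[
e^{-X}_*\ell=\ell\otimes\Big[-\int_0^1e^{-t\Lie_X}\iota_XF\,dt\Big],
\]
and (a) follows from (\ref{compose}).

The Dorfman bracket makes $\Gamma_\pi$ a pronilpotent Lie algebra. Since $\iota_Yd\xi$
and $\Lie_Y\xi$ differ by an exact form, $(X,\xi)\mapsto(X,-\xi)$ is a homomorphism from
it to $\lambda\Theta\ltimes(\Omega^1/d\cO)$. Hence $I_\pi$ is a group. The generator
$(X,-\xi)$ acts on $\Theta\oplus\Omega^1$ by the Dorfman bracket with $(X,\xi)$, so it
preserves $\Gamma_\pi$. The last claim follows from (a).
\end{proof}

\begin{definition}\label{defpic}
The \emph{Picard groupoid of formal Poisson structures} has arrows
\[
\Pic_k(\pi,\pi')=\{\varphi\ell\;:\;\varphi_*(\pi^{F})=\pi'\}\big/I_\pi,
\]
where $F$ is the curvature of $\ell$, with composition (\ref{compose}).
\end{definition}

An arrow has an \emph{elementary part} $\gr\varphi$ and a \emph{line bundle}
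$L\in\Pic(M)$. Let $\sP(M)$ be the groupoid of structures on $M$ and arrows with
elementary part $\id$. Put
\[
\Iso_k(\pi,\pi')=\{\varphi:\varphi_*\pi=\pi'\},\qquad
\Inn(\pi)=\{e^{\pi^\sharp(du/u)}:u\in\cO^\times\}.
\]

\begin{proposition}\label{normal}
For each $L\in\Pic(M)$ choose a connection, with class $\ell_L$ and curvature $F_L$. Then
$\varphi\mapsto\varphi\ell_L$ induces a bijection
\[
\coprod_{L\in\Pic(M)}\Iso_k(\pi^{F_L},\pi')\big/\Inn(\pi^{F_L})
\longrightarrow\Pic_k(\pi,\pi').
\]
\end{proposition}

\begin{proof}
By Lemma~\ref{innerlemma}, $\varphi\ell I_\pi=\varphi I_{\pi^F}\ell$. This coset consists
of the transformations $\varphi e^X[a]\ell$, with $a$ as in (\ref{inner}) and
$X=(\pi^F)^\sharp\xi$. The map $\xi\mapsto-a$ is the identity plus a contraction, so
every connection on $L$ occurs in the coset. This gives surjectivity.

If $[a]$ is trivial, then $da=0$. Hence $d\xi=0$, because $\int_0^1e^{-t\Lie_X}dt$ is
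invertible and commutes with $d$. Whenever $d\xi=0$ we have $\Lie_X\xi=d\iota_X\xi=0$ and
$a=-\xi$. So $[a]$ is trivial exactly when $\xi=du/u$ for some $u$. Thus $\Inn(\pi^F)$ is
the group of those elements of $I_{\pi^F}$ for which $[a]$ is trivial, and the result
follows.
\end{proof}

\section{Line bundles acting on Maurer--Cartan elements}\label{twisted}

\subsection{The twisted groupoids}

Let $\fg$ be $\fT$ or $\fD$. We enlarge $\Del(\fg)$ to a groupoid $\Tw(\fg)$ with the same
objects. An arrow $\alpha\to\alpha'$ is a pair $(\ell,g)$, where $\ell$ has curvature $F$
and $g\in\Del(\fg)(\alpha^F,\alpha')$, modulo the relation
\[
(\ell\otimes[a],\,g)\sim(\ell,\,ge^a),\qquad a\in\Omega^1 .
\]
Composition is $(\ell',g')(\ell,g)=(\ell'\otimes\ell,g'g)$. With $\ell_L$ chosen as in
Proposition~\ref{normal},
\[
\Tw(\fg)(\alpha,\alpha')=\coprod_{L\in\Pic(M)}
\Del(\fg)(\alpha^{F_L},\alpha')\big/\{e^{du/u}:u\in\cO^\times\}.
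\]
This formula and Proposition~\ref{formality} give the following result.

\begin{proposition}\label{twformality}
The rule $(\ell,g)\mapsto(\ell,K_s(g))$ defines an equivalence
$K_s:\Tw(\fT)\to\Tw(\fD)$. The $\eta_{s's}$ are natural isomorphisms between these
functors.
\end{proposition}

It remains to identify $\Tw(\fT)$ with $\sP(M)$ and $\Tw(\fD)$ with $\sQ(M)$. Neither
step involves formality.

\subsection{The classical side}

We think of $J$ as the functions on a formal neighbourhood of the diagonal, and repeat
Section~\ref{classical} there. Let $V$ and $H$ be the $J$-modules of derivations of $J$
spanned locally by the $\partial/\partial y^i$ and by the
$h_i=\partial_i-\partial/\partial y^i$. The module $V\oplus H$ takes the place of
$\Theta$. Its dual is the sum of the annihilators $V^\circ=\Omega^1\otimes J$ and
$H^\circ$, and accordingly $df=Df+d_Vf$ for $f\in J$.

Forms and line bundles with connection can be pulled back from $\cO$ to $J$ in two ways.
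One uses the inclusion $p:\cO\to J$, with $p\theta^i=\theta^i$. The other uses $j$, with
$j\theta^i=\theta^i+dy^i\in H^\circ$. Since $J$ is complete along $\ker\sigma$ and
$\sigma p=\sigma j=\id$, every invertible $J$-module is isomorphic both to $p(L)$ and to
$j(L)$, where $L$ is its reduction along $\sigma$.

A transformation of $J$ will mean a pair $T\tilde\ell$, where $T\in\exp(\lambda V)$ and
$\tilde\ell$ is the class of an invertible $J$-module with connection. For a
Maurer--Cartan element $\alpha=(\Pi,D_\alpha,R)$ of $\fT_+$, write $D_\alpha=\theta^iD_i$.
Let $\Gamma_\alpha$ be spanned by the pairs
\[
(D_i,\,\iota_{D_i}R)\qquad\text{and}\qquad
(\Pi^\sharp\xi,\,\xi)\quad\text{with $\xi(D_i)=0$ for all $i$}.
\]
The first family spans the elements of $\Gamma_\alpha$ with form part in $V^\circ$. The
second consists of those with vector part in $V$, and we call it $\Gamma^V_\alpha$. So
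$\Gamma_\alpha$ determines $\alpha$.

\begin{lemma}\label{dictionary}
If $\ell$ has curvature $F$, then $T[b]p(\ell)$ carries $\Gamma_\alpha$ to
$\Gamma_{Te^b\alpha^F}$.
\end{lemma}

\begin{proof}
This is clear for the factors $T$ and $p(\ell)$. Write $b=b_i\theta^i$ and
$\xi_i=db_i-D_\alpha b_i$. Then $\xi_i$ annihilates every $D_l$, and
$db=D_\alpha b+\xi_i\wedge\theta^i$. Therefore $[b]$ acts by
\begin{align*}
(D_l+\Pi^\sharp\xi_l,\ \iota_{D_l}R+\xi_l)&\longmapsto
\big(D_l+\{b_l,\cdot\},\ \iota_{D_l}(R+D_\alpha b)+\{b_l,b_i\}\theta^i\big),\\
(\Pi^\sharp\xi,\ \xi)&\longmapsto\big(\Pi^\sharp\xi,\ \xi+\Pi(\xi,\xi_i)\theta^i\big).
\end{align*}
The last form annihilates every $D_l+\{b_l,\cdot\}$. By (\ref{eb}), the right-hand sides
are the generators of $\Gamma_{e^b\alpha}$.
\end{proof}

The module $\Gamma_{j\pi}$ is spanned by the $(h_i,0)$ and by $j(\Gamma_\pi)$. It is
isotropic and contains the brackets of these generators, so it is closed under the
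Dorfman bracket. The same is then true of $\Gamma^V_{j\pi}$. The proof of
Lemma~\ref{innerlemma} now applies verbatim to
$\widetilde I_\pi=\inn(\Gamma^V_{j\pi})$. We obtain a groupoid $\widetilde\sP(M)$, whose
arrows $\pi\to\pi'$ are the transformations of $J$ carrying $\Gamma_{j\pi}$ to
$\Gamma_{j\pi'}$, modulo $\widetilde I_\pi$.

\begin{lemma}\label{horizontal}
Let $T\tilde\ell$ represent an arrow of $\widetilde\sP(M)$, and let $\tilde\ell_0$ have the
same underlying module as $\tilde\ell$. Then the arrow has a representative
$T'[b]\tilde\ell_0$ with $b\in V^\circ$.
\end{lemma}

\begin{proof}
Write $\tilde\ell=[\beta]\tilde\ell_0$, and let $\widetilde F$ be its curvature. For
$\xi\in H^\circ$ and $X=(j\pi)^\sharp\xi$,
\[
T\tilde\ell\,\inn(X,\xi)=Te^X[a+\beta]\tilde\ell_0,\qquad
a=-\int_0^1e^{-t\Lie_X}(\xi+\iota_X\widetilde F)\,dt .
\]
As a function of $\xi$, the $H^\circ$-component of $-a$ is the identity plus a
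contraction. So it can be made equal to that of $\beta$.
\end{proof}

\begin{proposition}\label{classicalside}
There is a fully faithful functor $C:\sP(M)\to\Tw(\fT)$ with $C(\pi)=j\pi$. It preserves
line bundles and is natural under elementary isomorphisms.
\end{proposition}

\begin{proof}
We show that the maps
\[
\Tw(\fT)(j\pi,j\pi')\xrightarrow{\ p\ }\widetilde\sP(M)(\pi,\pi')
\xleftarrow{\ j\ }\sP(M)(\pi,\pi'),
\]
given by $(\ell,Te^b)\mapsto T[b]p(\ell)$ and $e^X\ell\mapsto e^{jX}j(\ell)$, are
bijections compatible with composition. Then $C=p^{-1}j$.

\emph{The map $p$.} It takes arrows to arrows by Lemma~\ref{dictionary}. It is
multiplicative because $T$ is $\cO$-linear, and hence fixes $p(\ell)$. Since $Df$ and
$-d_Vf$ differ by an exact form, it sends $\exp(d_{j\pi}f)$ to
$\inn(\{f,\cdot\},d_Vf)\in\widetilde I_\pi$. So $p$ is well defined. It is surjective by
Lemma~\ref{horizontal}, with $\tilde\ell_0=p(\ell)$, and Lemma~\ref{dictionary}.

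For injectivity it suffices to consider an automorphism of $j\pi$ with
$T[b]p(\ell)=\inn(X,\xi)\in\widetilde I_\pi$. The curvature of the left side vanishes on
$V\times V$. As $\Lie_X$ commutes with restriction of forms to $V$, (\ref{inner}) shows
that $d\xi$ also vanishes on $V\times V$. By the formal Poincar\'e lemma in $y$, we have
$\xi=d_Vf$ for a unique $f\in\ker\sigma$. After multiplying by $\exp(-d_{j\pi}f)$, we may
assume that $T=\id$ and that $[b]p(\ell)$ is trivial. A flat generator of $L\otimes J$ is
then independent of $y$, so it is a generator $u$ of $L$. Hence $b=-\nabla u/u$ lies in
$\Omega^1$, and $(\ell,e^b)\sim(\ell\otimes[b],1)$ is the identity arrow.

\emph{The map $j$.} We have $e^{jX}j=je^X$, and $e^{jX}j(\ell)$ fixes each $(h_i,0)$. Also
$j(I_\pi)\subset\widetilde I_\pi$. So $j$ is well defined and multiplicative. By
Lemma~\ref{horizontal}, any arrow $\pi\to\pi'$ of $\widetilde\sP(M)$ has a representative
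$T[b]j(\ell)$ with $b\in V^\circ$. Then $T[b]$ carries $\Gamma_{j(\pi^F)}$ to
$\Gamma_{j\pi'}$, so $Te^b$ carries $j(\pi^F)$ to $j\pi'$. By
Proposition~\ref{formality}(a), $Te^b\in e^{jX}N_{j(\pi^F)}$ for some
$e^X:\pi^F\to\pi'$. The arrow is therefore $j(e^X\ell)$.

Finally, suppose that $j(e^X\ell)=\inn(Y,\xi)\in\widetilde I_\pi$. Then $L$ is trivial, and
by Proposition~\ref{normal} we may choose the representative so that $\ell$ is trivial.
As in the proof of that proposition, $\xi=dv/v$ with $v\in J^\times$. The condition
$\xi\in H^\circ$ means that $Dv=0$, so $v=j(u)$ by Lemma~\ref{fedosov}. Thus
$X=\pi^\sharp(du/u)$ and $e^X\in I_\pi$.
\end{proof}

\subsection{The quantum side}

Let $(\ell,Te^b)$ represent an arrow $j\star\to j\star'$ of $\Tw(\fD)$, with
$\ell=(L,\nabla)$. Write $*$ and $*'$ for the two products on $J$. By (\ref{eb}),
\[
F+Db+b*b=0,
\]
and $T$ is an isomorphism from $(J,*,D+\{b,\cdot\})$ to $(J,*',D)$. Let $D^\nabla$ be the
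tensor product connection on $L\otimes_\cO J$. The displayed equation says that
$D^\nabla+b*(\cdot)$ is flat. Its flat sections form an $(A',A)$-bimodule:
\begin{equation}\label{E}
\begin{gathered}
E(\ell,Te^b)=\{e\in L\otimes J\;:\;D^\nabla e+b*e=0\},\\
a'\cdot e\cdot a=T^{-1}(ja')*e*ja .
\end{gathered}
\end{equation}
By Lemma~\ref{fedosov}(a), it is a quantized line bundle with line bundle $L$.

\begin{proposition}\label{quantumside}
Formula (\ref{E}) gives bijections
$\Tw(\fD)(j\star,j\star')\to\sQ(M)(\star,\star')$. They are compatible with composition
and natural under elementary isomorphisms.
\end{proposition}

\begin{proof}
\emph{Composition.} We have $T'e^{b'}Te^b=T'Te^{b+T^{-1}b'}$. If $e'$ lies in
$E(\ell',T'e^{b'})$, then $\tilde e=T^{-1}e'$ satisfies
\[
D^{\nabla'}\tilde e+b*\tilde e-\tilde e*b+(T^{-1}b')*\tilde e=0 .
\]
So $e'\otimes e\mapsto T^{-1}(e')*e$ is a bimodule map
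\[
E(\ell',T'e^{b'})\otimes_{A'}E(\ell,Te^b)\longrightarrow
E(\ell'\otimes\ell,\,T'e^{b'}Te^b).
\]
It is an isomorphism on $\gr$ by Lemma~\ref{bimod}(a), hence an isomorphism. Since
$E(1,1)=A$, all the bimodules (\ref{E}) are invertible.

\emph{Independence of the representative.} Moving $a\in\Omega^1$ from $\nabla$ to $b$
does not change (\ref{E}). For $*$-invertible $v\in J$, put
$g_v=\Ad_v\,e^{v^{-1}*Dv}$. This element fixes $j\star$, and $g_vg_w=g_{v*w}$. The map
$e\mapsto v*e$ identifies $E(1,g_v)$ with $A$. For $f\in J$, the equation
$\dot v_t=f*v_t$ with $v_0=1$ can be solved order by order in $\lambda$; we write
$v_1=\exp_*f$. The one-parameter group $g_{v_t}$ has generator
$\{f,\cdot\}+Df=d_{j\star}f$. Thus $N_{j\star}$ consists of the elements $g_{\exp_*f}$,
and these give the trivial bimodule.

\emph{Injectivity.} Suppose that $\star'=\star$ and $E(\ell,Te^b)\cong A$. Then $L$ is
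trivial, so we may assume that $\ell$ is trivial. Let $w\in J$ correspond to $1\in A$.
Then $\sigma(w)$ is invertible, so $w$ has a $*$-inverse $v$. The equations $Dw+b*w=0$
and $T^{-1}(ja)*w=w*ja$ give $b=v^{-1}*Dv$ and $T=\Ad_v$. Put $u=\sigma(v)$. Modulo
$\lambda$, the element $v/u$ has constant term $1$ in $y$, so it has a logarithm. For
$n\ge1$,
\[
\exp_*(f+\lambda^nh)\equiv\exp_*f+\lambda^nhe^f\pmod{\lambda^{n+1}},
\]
and successive approximation gives $v=u\exp_*f$. Therefore
$Te^b\in e^{du/u}N_{j\star}$, which represents the identity arrow.

\emph{Surjectivity.} Let $E'\in\sQ(M)(\star,\star')$ have line bundle $L$, and choose
$\ell=(L,\nabla)$. By Proposition~\ref{formality}(a), $(j\star)^F$ is isomorphic to some
$j\star''$. This gives an arrow $j\star\to j\star''$ with line bundle $L$. Composing $E'$
with the inverse of its bimodule, we reduce to the case of trivial $L$. Then $E'\cong A$
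as a right module, and the left action is given by an isomorphism $S:A'\to A$ with
$\gr S=\id$. By Lemma~\ref{diff}, $S=e^{-P}$ with $P\in\lambda\fd^0$. Hence
$E'\cong E(1,e^{jP})$.
\end{proof}

\section{The Picard groupoid of star products}\label{results}

\subsection{The main theorem}

A \emph{quantization datum} over $k$ is a quadruple $q=(\pi,\star,s,\kappa)$, where $s$ is
a splitting and $\kappa:K_s(j\pi)\to j\star$ is an arrow of $\Del(\fD)$. By
Proposition~\ref{formality}, every $\pi$ and every $\star$ belong to such a datum, and
its existence for a given pair does not depend on $s$. For $k=\C[[\lambda]]$, its
existence is the definition of $[\pi]$ being the \emph{Kontsevich class} of $\star$
\cite[\S7]{Kon}, \cite[\S2]{BDW}. Our normalization is
$f\star g-g\star f=\{f,g\}+O(\lambda^2)$, so the series $\pi_\lambda$ of \cite{Bu} is our
$\pi/\lambda$.

\begin{lemma}\label{compare}
If an ordinary star product $\star$ has Kontsevich class $[\pi]$, then $\pi$ and $\star$
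also belong to a common quantization datum over $\Z$.
\end{lemma}

\begin{proof}
The jet algebra over $\Z$ is obtained from the one over $\C[[\lambda]]$ by adjoining the
formal variable $y^0$. The substitution $\rho:\lambda\mapsto\lambda e^{y^0}$ embeds the
dg Lie algebras $\fT$ and $\fD$ over $\C[[\lambda]]$ in those over $\Z$, because
$\lambda\partial_\lambda-\partial/\partial y^0$ kills its image. It intertwines the two
maps $j$.

Take a splitting $s$ independent of $\lambda$, and extend it by $s(\theta^0)=y^0$. This
replaces $\mu$ by $\mu-\theta^0\partial/\partial y^0$. By (K2), the new term does not
contribute to $K_s$. On the image of $\rho$, no remaining argument of $\cK_n$ contains
$\partial/\partial y^0$, so $y^0$ enters the graph formula only as a parameter. Hence
$K_s\rho=\rho K_s$, and we can apply $\rho$ to $\kappa$.
\end{proof}

\begin{theorem}\label{main}
Let $k=\C[[\lambda]]$ or $k=\Z$. For any quantization data $q=(\pi,\star,s,\kappa)$ on $M$
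and $q'=(\pi',\star',s',\kappa')$ on $M'$ there is a bijection
\[
Q_{q'q}:\Pic_k(\pi,\pi')\longrightarrow\Pic_k(\star,\star')
\]
that preserves elementary parts and line bundles. These bijections satisfy
\[
Q_{q''q}(x'x)=Q_{q''q'}(x')\otimes_{A'}Q_{q'q}(x).
\]
Thus Kontsevich's correspondence lifts to an equivalence between the Picard groupoids of
formal Poisson structures and of star products. In particular, (\ref{introeq}) holds,
and the groups $\Pic_k(\pi,\pi)$ and $\Pic_k(\star,\star)$ are isomorphic.
\end{theorem}

\begin{proof}
First let $M=M'$ and $x\in\sP(M)(\pi,\pi')$. Put
\[
Q_{q'q}(x)=E\big(\kappa'\circ\eta_{s's}(j\pi')\circ K_s(Cx)\circ\kappa^{-1}\big).
\]
By Propositions~\ref{twformality}, \ref{classicalside} and~\ref{quantumside}, this is a
bijection onto $\sQ(M)(\star,\star')$ that preserves line bundles. It respects
composition, by the naturality of $\eta$ and the cocycle identity. All its ingredients
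are natural under an elementary isomorphism $\gamma$, so
\begin{equation}\label{equivariance}
Q_{\gamma_*q',\gamma_*q}(\gamma_*x)=\gamma_*Q_{q'q}(x).
\end{equation}

A general arrow $x:\pi\to\pi'$ is uniquely $\gamma x_0$, with $\gamma$ elementary and
$x_0\in\sP(M)(\pi,\gamma_*^{-1}\pi')$. By Lemma~\ref{bimod}(b), equivalence bimodules
factor uniquely in the same way, with $\gamma$ regarded as a ring isomorphism
$\gamma_*^{-1}\star'\to\star'$. So
\[
Q_{q'q}(\gamma x_0)=\gamma\circ Q_{\gamma_*^{-1}q',\,q}(x_0)
\]
is a bijection. In both groupoids,
$(\gamma'x_0')(\gamma x_0)=(\gamma'\gamma)(\gamma_*^{-1}x_0')\,x_0$. Compatibility with
composition therefore follows from the first case and (\ref{equivariance}). Formula
(\ref{introeq}) follows from Proposition~\ref{normal} and Lemma~\ref{compare}.
\end{proof}

A different choice of $s$ and $\kappa$ changes the isomorphism of Picard groups by an
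inner automorphism, as the composition law shows. From now on all star products and
formal Poisson structures are ordinary.

\begin{corollary}\label{classification}
Let $\star$ and $\star'$ have Kontsevich classes $[\pi]$ and $[\pi']$.

\emph{(a)} The $k$-algebras $A$ and $A'$ are isomorphic if and only if the Poisson
$k$-algebras $(\cO,\pi)$ and $(\cO',\pi')$ are. The group of outer $k$-automorphisms of
$A$ is isomorphic to $\Iso_k(\pi,\pi)/\Inn(\pi)$.

\emph{(b)} The following are equivalent:
\begin{enumerate}
\item the rings $A$ and $A'$ are Morita equivalent;
\item their bounded derived categories of modules are equivalent as triangulated
categories;
\item the Poisson rings $(\cO,\pi^F)$ and $(\cO',\pi')$ are isomorphic, for the curvature
$F$ of a connection on some complex line bundle over $M$.
\end{enumerate}
\end{corollary}

\begin{proof}
Arrows with trivial line bundle are the bimodules that are free of rank one on the
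right, that is, the isomorphisms modulo inner automorphisms. So (a) is the term of
(\ref{introeq}) with $L$ trivial. In (b), the first and third conditions are equivalent
by (\ref{introeq}) with $k=\Z$, and the first two by Lemma~\ref{derived}.
\end{proof}

\begin{example}
Let $(S,\pi_S)$ be a closed symplectic surface and $M=S\times\mathbb R$. Let $h$ be a
positive nonconstant function on $\mathbb R$. The substitution $\lambda\mapsto h\lambda$
carries $\lambda\pi_S$ to $\lambda h\pi_S$, so the corresponding star product algebras
are isomorphic as rings. They are not Morita equivalent over $\C[[\lambda]]$: that would
require a diffeomorphism taking $\pi_S$ to $h\pi_S$, but all leaves of the first
structure have the same area, and those of the second do not. No change of parameter
with constant coefficients removes this difference.
\end{example}

\subsection{The classical limit and the stabilizers of $\Phi$}

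In this subsection $k=\C[[\lambda]]$. Taking the elementary part and the line bundle of
a bimodule gives the classical limit homomorphism
$\Pic_k(\star,\star)\to\mathrm{Diff}(M)\ltimes\Pic(M)$ of \cite{BW04}.
Theorem~\ref{main} describes its kernel as a group, for every star product.

\begin{corollary}
The kernel of the classical limit homomorphism is isomorphic to
\[
\{e^X\;:\;X\in\lambda\fX(M)[[\lambda]],\ \Lie_X\pi=0\}\big/\Inn(\pi).
\]
\end{corollary}

The theorem also recovers the result of \cite{BDW} that $\Phi_L[\star]$ has class
$[\pi^F]$. Define a bivector by $\pi^*F(\xi,\zeta)=F(\pi^\sharp\xi,\pi^\sharp\zeta)$. Then
$\pi^F=\pi+\pi^*F+O(\lambda^3)$, which is the semiclassical formula of \cite{Bu} up to
the sign convention. Although $\Phi$ is nonlinear, its fixed points are given by a
linear equation.

\begin{theorem}\label{stabilizer}
Let $\star$ have class $[\pi]$, and let $L$ have a connection with curvature $F$. The
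following are equivalent:
\begin{enumerate}
\item $\Phi_L[\star]=[\star]$;
\item $\Phi_L^n[\star]=[\star]$ for some $n\ne0$;
\item $\pi^*F=\Lie_X\pi$ for some $X\in\lambda\fX(M)[[\lambda]]$.
\end{enumerate}
In particular, every orbit of $\Phi$ is a torsor for a torsion-free group. If
$\pi=\lambda\pi_1$, then $L$ fixes $[\star]$ exactly when its Poisson--Chern class
$\frac{\im}{2\pi}[\pi_1^*F]\in H^2_{\pi_1}(M)$ vanishes.
\end{theorem}

\begin{proof}
Consider the pronilpotent Lie algebra of pairs $(Y,B)$, with $Y\in\lambda\Theta$ and
$B\in\Omega^2$ closed. It acts on formal Poisson structures, and the vector it defines at
$\pi$ is $\Lie_Y\pi+\pi^*B$. The exponential of $(Y,B)$ acts by
$\pi\mapsto e^Y_*(\pi^{B'})$, where $B'=\int_0^1e^{-t\Lie_Y}B\,dt$ differs from $B$ by an
exact form. Also $\pi^*dc=\Lie_{\pi^\sharp c}\pi$ for $c\in\Omega^1$, which is the
infinitesimal form of Lemma~\ref{innerlemma}(b).

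Assume the second condition, so that $e^Y_*(\pi^{nF})=\pi$ for some $Y$. Then
$\exp(Y,B)$ fixes $\pi$ for some $B=nF+dc$. At each order in $\lambda$, the difference
$\exp(tY,tB)\pi-\pi$ is a polynomial in $t$ that vanishes at all integers. It therefore
vanishes identically. Differentiating gives $\Lie_Y\pi+n\pi^*F+\pi^*dc=0$, which is the
third condition with $X=-(Y+\pi^\sharp c)/n$.

If the third condition holds, then $\exp(-X,F)$ fixes $\pi$. So $\pi$ is equivalent to
$\pi^{F+dc}$ for some $c$. As $F+dc$ is the curvature of a connection on $L$, the first
condition follows. It trivially implies the second.
\end{proof}

\begin{example}
On the four-torus take
$\pi=\lambda\,\partial_1\wedge\partial_2+\lambda^N\partial_3\wedge\partial_4$, with
$N\ge2$. Let $F$ be a nonzero constant multiple of $dx^3\wedge dx^4$ that is the curvature
of a line bundle $L$. Then $\pi^*F$ is a nonzero constant multiple of
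$\lambda^{2N}\partial_3\wedge\partial_4$, whereas the coefficients of $\Lie_X\pi$ have mean
zero. So $[\star]$ has an infinite orbit under $\Phi_L$, although the Poisson--Chern class
vanishes and $\pi^F\equiv\pi$ modulo $\lambda^{2N}$.
\end{example}

\subsection{The symplectic case}

Suppose that $\pi_1$ is nondegenerate. Define a closed form
$\omega\in\lambda^{-1}\Omega^2(M)[[\lambda]]$ by $\omega^\flat=(\pi^\sharp)^{-1}$. Its class
$c(\star)=[\omega]$ is, up to normalization, Fedosov's characteristic class \cite{BDW}.
The gauge transform $\pi^F$ corresponds to $\omega+F$. By a \emph{change of parameter} we
mean a substitution $\lambda\mapsto u\lambda$ with $u\in\C[[\lambda]]^\times$, possibly
composed with complex conjugation.

\begin{corollary}
Star products $\star$ and $\star'$ on symplectic manifolds $M$ and $M'$ are Morita
equivalent as rings if and only if there are a diffeomorphism $\psi:M'\to M$ and a change
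of parameter $\rho$ such that $\rho\psi^*\omega$ and $\omega'$ have the same leading term
and
\[
c(\star')-\rho\psi^*c(\star)\in2\pi\im\,H^2_{\mathrm{dR}}(M',\Z).
\]
\end{corollary}

\begin{proof}
An isomorphism of Poisson rings sends $\lambda$ to a Casimir that generates the radical,
hence to $u\lambda$ with $u\in\C[[\lambda]]^\times$. By Lemma~\ref{diff} it has the form
$e^X\rho\psi^*$, with $X\in\lambda\fX(M')[[\lambda]]$. The map $e^X$ preserves the leading
term and the class of a formal symplectic form. Conversely, cohomologous forms with the
same leading term are related by some $e^X$, by Proposition~\ref{normal} for the trivial
bundle. The classes of curvature forms make up $2\pi\im H^2_{\mathrm{dR}}(M',\Z)$, which
$\rho$ preserves. Now apply Corollary~\ref{classification}(b).
\end{proof}

\appendix
\section{Automatic linearity and tilting complexes}\label{app}

The first lemma is of a familiar kind, and we include a proof for completeness.

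\begin{lemma}\label{auto}
Every additive derivation of $C^\infty(M)$ is a vector field. Every ring isomorphism
$\phi:C^\infty(M)\to C^\infty(M')$ is $f\mapsto f\circ\psi$ or $f\mapsto\bar f\circ\psi$, for
a diffeomorphism $\psi:M'\to M$.
\end{lemma}

\begin{proof}
Fix $x\in M$ and $c\in\C$. Choose distinct points $x_n\to x$, and bump functions $\chi_n$
equal to $1$ near $x_n$, with disjoint supports shrinking to $x$ and not containing it.
Choose $q_n\in\mathbb Q(\im)$ tending to $c$ so fast that
$f=c+\sum_{n\text{ even}}(q_n-c)\chi_n$ is smooth.

An additive derivation $\delta$ is local and kills $\mathbb Q(\im)$. So $\delta f(x_n)$ is $0$
for even $n$ and $\delta c(x_n)$ for odd $n$. By continuity $\delta c(x)=0$. Hence $\delta$ is
$\C$-linear, and is a vector field.

Since $M'$ is connected, $\phi(\im)=\pm\im$. After conjugating, we may assume that $\phi$ is
$\mathbb Q(\im)$-linear. The ideals of points are exactly the finitely generated maximal
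ideals: they are finitely generated by Hadamard's lemma, and finitely many functions
without a common zero generate the unit ideal. So $\phi$ induces a bijection
$\psi:M'\to M$. It matches zero sets, and is therefore a homeomorphism. The value of
$\phi(g)$ at $\psi^{-1}(z)$ depends only on $z$ and $g(z)$. Taking the limit over even $n$,
\[
\phi(c)(\psi^{-1}x)=\phi(f)(\psi^{-1}x)=\lim\phi(f)(\psi^{-1}x_n)=\lim q_n=c .
\]
Thus $\phi(g)=g\circ\psi$ for all $g$, and $\psi$ is a diffeomorphism.
\end{proof}

The second lemma is due to Yekutieli \cite{Ye10} for equivalences that are linear over
the ring of parameters. The following argument needs no linearity.

\begin{lemma}\label{derived}
A ring that is derived equivalent to an ordinary star product algebra $A$ is Morita
equivalent to it.
\end{lemma}

\begin{proof}
By Rickard's theorem \cite{Ri}, the ring is $H^0(\mathcal H)$, where
$\mathcal H=\mathrm{Hom}_A(P,P)$ for a bounded complex $P$ of finitely generated
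projective modules, and $H^i(\mathcal H)=0$ for $i\neq0$. Put $\bar P=P/\lambda P$, a
complex of vector bundles. The long exact sequence of multiplication by $\lambda$ shows
that $\mathcal H/\lambda\mathcal H=\mathrm{Hom}(\bar P,\bar P)$ is exact in positive degrees.
It is a bounded complex of projectives, so its fibres are also exact in positive degrees.
Hence each fibre of $\bar P$ has cohomology in at most one degree. By semicontinuity and
constancy of the Euler characteristic, the dimensions of these cohomology groups are
constant. So one degree $n$ serves for all points.

If $P$ has terms above degree $n$, its last differential is split surjective modulo
$\lambda$, hence split surjective, and we remove a contractible summand. The dual argument
removes the terms below degree $n$. Thus $P$ is homotopy equivalent to a shift of a
nonzero finitely generated projective module. Its reduction is a bundle of positive rank,
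so its trace ideal is everything modulo the radical. It is therefore a progenerator.
\end{proof}

\end{document}
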